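\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theon}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Zb}{\breve{\mathbb{Z}}_p}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
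\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{An elementary proof of the minimality of Rapoport--Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\selectlanguage{french}
\begin{abstract}
Le th\'eor\`eme de minimalit\'e de Fargues d\'ecide quels morphismes rigides
vers un espace de Rapoport--Zink se prolongent aux mod\`eles entiers. Nous le
d\'eduisons d'un calcul de d\'eterminant et du th\'eor\`eme d'acyclicit\'e de
Tate. L'argument vaut aussi pour une source normale et en niveau parahorique.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
Fargues' minimality theorem decides which rigid analytic maps into a
Rapoport--Zink space extend to integral models. We deduce it from a determinant
computation and Tate's acyclicity theorem. The argument also applies to normal
sources and to parahoric level.
\end{abstract}

\section*{Introduction}

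This note gives a short proof of the main theorem of \cite{Fargues}. Let $\M$
be the Rapoport--Zink space over $\Spf\Zb$ of a $p$-divisible group $\HH$ over
$\overline{\mathbb F}_p$, or of an unramified EL or PEL datum. Let $H$ be its
universal $p$-divisible group. The bundles $\E=\Lie H$ and
$\omega=(\det\Lie H)^{-1}$ define locally free $\cO^+$-modules $\E^+$ and
$\omega^+$ on the generic fibre $\M_\eta$.

\begin{theon}[Theorem \ref{theo:main}, Corollary \ref{coro:yoneda}]
For $\X$ formally smooth and locally formally of finite type over $\Zb$, the
following conditions on a rigid morphism $f:\X_\eta\to\M_\eta$ are equivalent:
\begin{enumerate}
\item $f$ is the generic fibre of a morphism $\X\to\M$;
\item $f^*\E^+$ is locally free on $|\X|$;
\item $f^*\omega^+$ is locally free on $|\X|$.
\end{enumerate}
Consequently $\M$ can be recovered from $(\M_\eta,\E^+)$, and even from
$(\M_\eta,\omega^+)$.
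\end{theon}

The equivalence of (1) and (2) is Fargues' theorem (\cite{Fargues},
Th\'eor\`eme 5.6). There is no restriction on $p$ or on $\HH$, and $\X$ need
not be $p$-adic.

The only earlier proof we know is that of \cite{Fargues}. It reduces to
connected $\HH$ by Serre--Tate theory. It then extends the $p$-divisible group
and its quasi-isogeny over closed balls, using families of rigid analytic
$p$-divisible groups, quasi-morphisms, and Bartenwerfer's theorem
$H^1(\mathbf B^n,\cO^+)=0$. Finally it proves a continuity statement by means
of the ampleness of $\omega$, which it obtains from the uniformization of
Shimura varieties. Of these ingredients we keep only ampleness, and we prove it
directly.

\subsection*{Contents of the sections}

Section \ref{sec:recall} lists the standard facts of rigid geometry that we use.

In Section \ref{sec:ample} we show that \emph{$\omega$ is ample on every
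quasi-compact open subset of $\M_\red$}. The relation
$F\circ\psi=\psi^{(p)}\circ F$, for an isogeny $\psi$, makes $\omega$
proportional to the Pl\"ucker bundle of a Grassmannian.

In Section \ref{sec:lift} we consider a map from an affinoid $Y$ to $\M_\eta$
which trivializes $\omega^+$. Locally on $Y$, a section of $\omega^{N}$ on the
reduced special fibre gives functions bounded by $1$, well defined up to
functions of absolute value $<1$. \emph{Their $p^n$-th powers can be corrected
so as to glue.} Hence the preimage in $Y$ of an open subset of $\M$ is a finite
union of sets $\{|a|=1\}$ with $a\in\cO^+(Y)$.

Section \ref{sec:main} contains the proof of the theorem. We apply the last
statement twice:
\begin{itemize}
\item to closed balls inside a tube, to see that $f$ induces a map from the
closed points of $\X$ to those of $\M$;
\item to a single affinoid containing all the $\Zb$-points of an affine $\X$,
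to see that this map is continuous.
\end{itemize}
The proof is complete at the end of \S\ref{sub:smooth}. As a complement,
\S\ref{sub:normal} treats normal $\X$ and parahoric level, a case left open in
\cite{Fargues}, Remarque 5.12.

\subsection*{Earlier work}

The plan of the proof (a map of sets, then its continuity, then the structure
sheaves) is that of \cite{Fargues}. So is the idea of pulling back sections of
$\omega^N$, which is used there for continuity alone. The passage to structure
sheaves rests on a theorem of de Jong and also underlies \cite{Lourenco},
Corollary 6.6. Bakker, Shankar and Tsimerman \cite{BST} extend maps to Shimura
varieties by using an ample bundle to contract the exceptional curves of a
blow-up. Section \ref{sec:lift} is an analytic counterpart of that argument.
Madapusi and Youcis \cite{MY} prove a mapping property of integral Shimura
varieties for normal sources; its input is an integral $p$-adic Hodge theoretic
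object rather than a line bundle.

Two devices are borrowed. Raising sections to $p$-th powers in order to lift
them is familiar from \cite{Keel} and \cite{Witaszek}. Filtering a fibre of
Frobenius to obtain a truncated symmetric algebra is the method of \cite{PR}.
Lemma \ref{lemma:det} is in the spirit of the determinant formulas of
\cite{MB} and may well be known.

\section{Recollections on rigid geometry}\label{sec:recall}

Put $k=\overline{\mathbb F}_p$. Rigid spaces are taken over $\Qb$, in the sense
of Tate, and $\cO^+$ is the sheaf of functions of absolute value $\leq1$. For
an affinoid $Y=\Sp A$ put $A^\circ=\cO^+(Y)$. We use the following results
from \cite{BGR}.

\begin{itemize}
\item[(A1)] Every $a\in A$ attains its supremum norm. If $Y$ is reduced, so are
its affinoid subdomains, and the supremum norm is complete (6.2.1, 6.2.4,
7.3.2).
\item[(A2)] The augmented \v Cech complex of $\cO$ for a finite affinoid
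covering of $Y$ is exact (Tate's theorem, 8.2.1).
\item[(A3)] If $A=B[1/p]$ with $B$ topologically of finite type over $\Zb$,
then $A^\circ$ is integral over $B$. The $k$-algebra $(A^\circ/p)_\red$ is
finitely generated. The maximal ideals of $A^\circ$ containing $p$ are the
ideals $\m_y=\{a: |a(y)|<1\}$, $y\in Y$ (6.3.4, 7.1.5).
\end{itemize}

All formal schemes are locally formally of finite type over $\Zb$. Thus
$\X_\red$ is locally of finite type over $k$, and open subsets of $\X$
correspond to open subsets of the set $\X(k)$ of closed points. Berthelot's
generic fibre $\X_\eta$ comes with a functorial specialization map
$\spe:\X_\eta\to\X(k)$ and has the following properties (\cite{RZ}, Chapter 5;
\cite{deJong}, \S7).

\begin{itemize}
\item[(F1)] Let $\X=\Spf R$, with ideal of definition $(p,t_1,\dots,t_m)$. Let
$B_n$ be the $p$-adic completion of $R[u_1,\dots,u_m]/(pu_i-t_i^n)_i$; it is
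topologically of finite type over $\Zb$. Put $A_n=B_n[1/p]$. Then $\X_\eta$ is
the admissible increasing union of the affinoids
\[
X_n=\Sp A_n=\{|t_i|^n\leq|p|\text{ for all }i\}.
\]
A morphism to $\X_\eta$ is determined by the pullbacks of the elements of $R$.
\item[(F2)] For $U\subset\X$ open, $\spe^{-1}(U)=U_\eta$, and open coverings of
$\X$ give admissible coverings of $\X_\eta$. The tube $\spe^{-1}(x)$ of a
closed point is $(\Spf\widehat\cO_{\X,x})_\eta$. It is non-empty if $\X$ is
flat.
\item[(F3)] If $\X=\Spf R$ is flat and normal, then $\cO^+(\X_\eta)=R$
(\cite{deJong}, Theorem 7.4.1).
\end{itemize}

These rings $R$ are excellent, so $\X$ is normal if and only if the rings
$\widehat\cO_{\X,x}$, $x\in\X(k)$, are normal. If $\X$ is formally smooth they
are power series rings over $\Zb$, and $\X$ is flat and normal.

A vector bundle $\mathscr F$ on $\X$ defines the $\cO^+$-module
$\mathscr F^+=\spe^{-1}\mathscr F\otimes_{\spe^{-1}\cO_\X}\cO^+$. As in
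\cite{Fargues}, an $\cO^+$-module on $\X_\eta$ is \emph{locally free on $|\X|$}
if it is free on $U_\eta$ for every $U$ in some open covering of $\X$.

Recall lastly that the Rapoport--Zink space of $\HH$ classifies the pairs
$(H,\rho)$, where $H$ is a $p$-divisible group and $\rho$ is a quasi-isogeny
from $\HH$ to $H$ modulo $p$. In the unramified EL and PEL cases the additional
structures on $H$ are determined through $\rho$ by those on $\HH$. So in all
our cases a point of $\M$ is determined by $(H,\rho)$, and $\M$ is a formally
smooth formal scheme (\cite{RZ}, Chapters 2 and 3).

\section{Kernels of isogenies and ampleness of the Hodge bundle}
\label{sec:ample}

For a finite locally free $S$-scheme $G$, we regard $\cO_G$ as a vector bundle
on $S$.

\begin{lemma}\label{lemma:det}
Let $S$ be a connected $k$-scheme of finite type and $\psi:\HH_S\to H$ an
isogeny of $p$-divisible groups, with kernel $G$. Put $\lambda=\det\cO_G$ and
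$\omega=(\det\Lie H)^{-1}$. Then $\lambda^{\alpha}\simeq\omega^{\beta}$ for
some integers $\alpha,\beta\geq1$.
\end{lemma}

\begin{proof}
Let $d$ be the common dimension of $\HH$ and $H$, let $r$ be the order of $G$,
and let $F$ denote relative Frobenius. We compute $\det\cO_{G'}$ in two ways,
where
\[
G'=\ker(\psi^{(p)}\circ F)=\ker(F\circ\psi).
\]

First, $G'=F^{-1}(G^{(p)})$. Choose $n$ such that $G^{(p)}\subset P_S$, where
$P=\HH^{(p)}[p^n]$. The morphism $F^{-1}(P)\to P$ is finite locally free of
degree $p^d$, hence free because $P$ is Artinian. Its base change
$G'\to G^{(p)}$ is then free too. Since $\cO_{G^{(p)}}$ is the pullback of
$\cO_G$ by the absolute Frobenius of $S$, we get
\begin{equation}\label{eq:one}
\det\cO_{G'}\simeq(\det\cO_{G^{(p)}})^{p^d}\simeq\lambda^{p^{d+1}}.
\end{equation}

Second, $\psi:G'\to H[F]$ is finite flat, with fibre $G$ over the zero section.
Let $J\subset\cO_{H[F]}$ be the augmentation ideal. Locally on $S$ one has
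$\cO_{H[F]}\simeq\cO_S[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p)$ with
$J=(x_1,\dots,x_d)$, because the formal completion of $H$ is a formal Lie group
(\cite{Messing}, II.3.3.18). So $T=\bigoplus_i J^i/J^{i+1}$ is the vector
bundle associated with $J/J^2=(\Lie H)^\vee$ by the representation of
$\mathrm{GL}_d$ on $k[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p)$. The determinant of
this representation is a power $\det^e$, and the action of scalar matrices
gives $e=p^d(p-1)/2\geq1$. (If $d=0$, take $e=1$.) Thus $T$ has rank $p^d$ and
determinant $\omega^e$. By flatness, the graded module of $\cO_{G'}$ for the
$J$-adic filtration is $T\otimes_{\cO_S}\cO_G$, whence
\begin{equation}\label{eq:two}
\det\cO_{G'}\simeq\omega^{er}\otimes\lambda^{p^d}.
\end{equation}
Comparing \eqref{eq:one} and \eqref{eq:two} gives
$\lambda^{p^d(p-1)}\simeq\omega^{er}$.
\end{proof}

\begin{prop}\label{prop:ample}
The line bundle $\omega$ is ample on every quasi-compact open subscheme $S$ of
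$\M_\red$.
\end{prop}

\begin{proof}
We may assume $S$ connected. For some $n$, the quasi-isogeny $\psi=p^n\rho$ is
an isogeny over $S$, and its kernel $G$ lies in $\HH[p^{n'}]_S$ for some $n'$.
The quotient $\cO_G$ of the trivial bundle $\cO(\HH[p^{n'}])\otimes_k\cO_S$
defines a morphism from $S$ to a Grassmannian over $k$, under which the
Pl\"ucker bundle pulls back to $\lambda=\det\cO_G$. This morphism is a
monomorphism, since $G$ determines $(H,\rho)$ after any base change. It is
therefore separated and quasi-finite, hence quasi-affine (\cite{EGA},
IV.8.11.2). So $\lambda$ is ample (\cite{EGA}, II.5.1.12), and so is $\omega$
by Lemma \ref{lemma:det}.
\end{proof}

\section{Lifting sections to an affinoid}\label{sec:lift}

\begin{lemma}\label{lemma:glue}
Let $(Y_j)$ be a finite affinoid covering of a reduced affinoid $Y$. Let
$b_j\in\cO^+(Y_j)$ satisfy $|b_j-b_l|<1$ at every point of $Y_j\cap Y_l$. Then
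there are a power $q$ of $p$ and a function $a\in\cO^+(Y)$ such that
$|a-b_j^{q}|<1$ on $Y_j$ for all $j$.
\end{lemma}

\begin{proof}
By (A1) there is $c$ with $|p|\leq c<1$ such that $|b_j-b_l|\leq c$ on all
overlaps. If $|v|,|w|\leq1$ and $|v-w|\leq c$, the binomial formula gives
\[
|v^p-w^p|\leq\max\big(|p|\,|v-w|,\ |v-w|^p\big)\leq c\,|v-w|.
\]
Hence the \v Cech cocycles $(b_j^{p^n}-b_l^{p^n})_{j,l}$ tend to $0$ as
$n\to\infty$. By (A1) and (A2), the coboundary map from $\prod_j\cO(Y_j)$ to
the space of $1$-cocycles is a continuous surjection of Banach spaces, so it is
open. For $q=p^n$ large we can therefore write
$b_j^q-b_l^q=\varepsilon_j-\varepsilon_l$ with $\varepsilon_j\in\cO(Y_j)$ of
supremum norm $<1$. The functions $b_j^q-\varepsilon_j$ glue to the required
$a$.
\end{proof}

\begin{prop}\label{prop:open}
Let $\N$ be a formal scheme and $\LL$ a line bundle on $\N$ which is ample on
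every quasi-compact open subscheme of $\N_\red$. Let $Y$ be an affinoid and
$f:Y\to\N_\eta$ a morphism such that $f^*\LL^+$ is free. Put
$\ph=\spe\circ f$. Then for every open $V\subset\N$ there are finitely many
$a_\nu\in\cO^+(Y)$ such that
\[
\ph^{-1}(V)=\bigcup_\nu\{y\in Y:|a_\nu(y)|=1\}.
\]
\end{prop}

\begin{proof}
We may assume $Y$ reduced, as $\cO^+(Y)\to\cO^+(Y_\red)$ is surjective. By (F2)
there is a finite affinoid covering $(Y_j)$ of $Y$ such that $\ph(Y_j)$ lies in
an affine open subset $U_j$ of $\N$. Put $U=\bigcup_jU_j$. Since $\LL$ is ample
on $U_\red$, the set $V\cap U$ is a finite union of sets $\{s\neq0\}$ with
$s\in H^0(U_\red,\LL^N)$ and $N\geq1$. It suffices to treat one such set.

Lift $s$ to sections $s_j\in H^0(U_j,\LL^N)$. Fix a basis $e$ of $f^*\LL^+$ and
write $f^*s_j=b_je^N$ on $Y_j$, with $b_j\in\cO^+(Y_j)$. At a point $y\in Y$,
the basis $e$ reduces to a basis $\bar e(y)$ of the fibre of $\LL$ at $\ph(y)$.
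For $y\in Y_j$ we have
\[
s(\ph(y))=\overline{b_j(y)}\ \bar e(y)^N,
\]
where $\overline{b_j(y)}\in k$ is the residue class of $b_j(y)$. This class is
thus independent of $j$, so Lemma \ref{lemma:glue} applies. The function $a$ it
provides satisfies, for $y\in Y_j$,
\[
|a(y)|=1\iff|b_j(y)|=1\iff s(\ph(y))\neq0.\qedhere
\]
\end{proof}

\section{Extension of morphisms}\label{sec:main}

\subsection{Fargues' theorem}\label{sub:smooth}

\begin{theo}\label{theo:main}
Let $\X$ be formally smooth and let $f:\X_\eta\to\M_\eta$ be a morphism. The
following are equivalent:
\begin{enumerate}
\item $f$ is the generic fibre of a morphism $\X\to\M$, necessarily unique;
\item $f^*\E^+$ is locally free on $|\X|$;
\item $f^*\omega^+$ is locally free on $|\X|$.
\end{enumerate}
\end{theo}

\begin{proof}
If $f=g_\eta$, then $f^*\E^+=(g^*\E)^+$, so (1) implies (2). Taking
determinants, (2) implies (3). An extension of $f$ is determined on closed
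points because $\spe$ is surjective, and then on functions by (F3). So it is
unique, and its existence is a local question on $\X$.

Assume (3). We may suppose that $\X=\Spf R$ and that $f^*\omega^+$ is free. Put
$\ph=\spe\circ f:\X_\eta\to\M(k)$. By Proposition \ref{prop:ample},
Proposition \ref{prop:open} applies to every affinoid open subset of $\X_\eta$.

\medskip
\emph{Step 1: $\ph$ is constant on tubes.} The tube of a closed point of $\X$
is an open unit ball, with coordinates $z_i$ say. Let $y$ be one of its points.
Choose $r\in p^{\mathbb Q}$ with $r<1$ and $|z_i(y)|<r$ for all $i$, and let
$Y$ be the closed ball of radius $r$ around $0$. A function $a\in\cO^+(Y)$ is a
series $\sum c_Iz^I$ with $|c_I|r^{|I|}\leq1$, so $|a(y)-a(0)|<1$. By
Proposition \ref{prop:open}, the closed points $\ph(y)$ and $\ph(0)$ lie in the
same open subsets of $\M$. Hence they are equal.

It follows that $\ph=g\circ\spe$ for a map $g:\X(k)\to\M(k)$.

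\medskip
\emph{Step 2: $g$ is continuous.} We use the notation of (F1), with $n=2$.
Every closed point of $\X$ lifts to a $\Zb$-point $y$, and such a point
satisfies $|t_i(y)|\leq|p|$. As $u_i=t_i^n/p$, this shows:
\begin{equation}\label{eq:star}\tag{$*$}
\text{every $x\in\X(k)$ is $\spe(y)$ for some $y\in X_n$ with $|u_i(y)|<1$ for
all $i$.}
\end{equation}
By (A3), the ring $C=A_n^\circ/(p,u_1,\dots,u_m)$ is integral over
$B_n/(p,u_1,\dots,u_m)=R/(p,t_1^n,\dots,t_m^n)$, whose spectrum is $|\X|$. So
the map
\[
\pi:\Spec C\longrightarrow|\X|
\]
is closed. Again by (A3), the closed points of $\Spec C$ are the $\m_y$ for
$y\in X_n$ with all $|u_i(y)|<1$, and $\pi(\m_y)=\spe(y)$.

Let $V\subset\M$ be open. Take the functions $a_\nu\in A_n^\circ$ given by
Proposition \ref{prop:open} for $Y=X_n$, and let $Z\subset\Spec C$ be their
common zero locus. A closed point $\m_y$ lies in $Z$ if and only if
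$g(\spe(y))\notin V$. Every closed point of $\pi(Z)$ is the image of a closed
point of $Z$. Together with \eqref{eq:star}, this shows that the complement of
$g^{-1}(V)$ is the set of closed points of the closed set $\pi(Z)$. Thus
$g^{-1}(V)$ is open.

\medskip
\emph{Step 3: the structure sheaves.} By Step 2 we may shrink $\X=\Spf R$ so
that $g$ takes its values in an affine open subset $\Spf R'$ of $\M$. Then $f$
factors through $(\Spf R')_\eta$, and by (F3) it defines a homomorphism
\[
R'\longrightarrow\cO^+(\X_\eta)=R.
\]
A topologically nilpotent element of $R'$ is sent to a function of absolute
value $<1$ everywhere. Such a function vanishes at all closed points of $\X$,
so it is topologically nilpotent. As $R'$ is Noetherian, the homomorphism is
continuous. The resulting morphism $\X\to\M$ has generic fibre $f$ by (F1).
\end{proof}

\begin{coro}\label{coro:yoneda}
Each of the pairs $(\M_\eta,\E^+)$ and $(\M_\eta,\omega^+)$ determines the
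model $\M$ up to unique isomorphism.
\end{coro}

\begin{proof}
The theorem expresses the functor $\mathrm{Hom}(-,\M)$ on formally smooth
formal schemes in terms of either pair. Since $\M$ is itself formally smooth,
Yoneda's lemma applies.
\end{proof}

\subsection{Normal sources and parahoric level}\label{sub:normal}

In proving that (3) implies (1), we used nothing about $\M$ except Proposition
\ref{prop:ample}. Formal smoothness of $\X$ can also be dropped, at the cost of
two further arguments.

\begin{theo}\label{theo:normal}
Let $\N$ and $\LL$ be as in Proposition \ref{prop:open}, and let $\X$ be flat
and normal. A morphism $f:\X_\eta\to\N_\eta$ is the generic fibre of a morphism
$\X\to\N$ if and only if $f^*\LL^+$ is locally free on $|\X|$.
\end{theo}

\begin{proof}
We follow the proof of Theorem \ref{theo:main}. Only Step 1 and the statement
\eqref{eq:star}, for some $n$, need to be proved again.

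\emph{Step 1.} Apply (F1) to the normal local ring $\widehat\cO_{\X,x}$, so
that the $X_n$ exhaust the tube of $x$. Fix $n\geq2$. The ring
$A_n^\circ/(p,u_1,\dots,u_m)$ is now integral over an Artinian ring, and its
reduced quotient is finitely generated over $k$ by (A3). It therefore has
finitely many maximal ideals. For $y\in X_{n-1}$ we have
$|u_i(y)|\leq|t_i(y)|<1$, so $\m_y\subset A_n^\circ$ is one of them. By
Proposition \ref{prop:open}, $\ph(y)$ depends only on $\m_y$. Hence
$\ph(X_{n-1})$ is a finite set of closed points, and by (F2) the fibres of
$\ph$ form a disjoint admissible covering of $X_{n-1}$. As $n$ is arbitrary,
the characteristic function of a fibre of $\ph$ is analytic on the whole tube.
By (F3) it is an idempotent of the local ring $\widehat\cO_{\X,x}$, so it is
$0$ or $1$. Thus $\ph$ is constant on the tube.

\emph{Proof of \eqref{eq:star} for $n\gg0$.} Return to $\X=\Spf R$. We must
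show that the closed map $\pi$ is surjective, that is, that its image contains
each of the finitely many generic points $\mathfrak q$ of $|\X|$. View
$\mathfrak q$ as a prime of $R$ and choose a minimal prime
$\mathfrak p\subset\mathfrak q$. By flatness, $p\notin\mathfrak p$. The local
domain $(R/\mathfrak p)_{\mathfrak q}$ is dominated by a complete discrete
valuation ring $D$ (\cite{EGA}, II.7.1.7), necessarily of mixed characteristic.
For $n\gg0$ the elements $t_i^n/p$ lie in the maximal ideal of $D$. Then
$R\to D$ extends to $B_n$, and to $A_n^\circ$ by integrality. The preimage of
the maximal ideal of $D$ is a point of $\Spec C$ above $\mathfrak q$.
\end{proof}

If $\X$ and $\N$ are formal schemes over the ring of integers $\cO_K$ of a
finite extension $K$ of $\Qb$, and $f$ is a $K$-morphism, then the extension is
an $\cO_K$-morphism by (F3).

\begin{exam}
Let $\N$ be any Rapoport--Zink space of EL or PEL type, possibly ramified and
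of parahoric level (\cite{RZ}, Definition 3.21). Its points are families
$(H_\Lambda,\rho_\Lambda)$ indexed by a multichain of lattices. By periodicity
they are determined by their members with $\Lambda$ in a fixed finite set
$\Sigma$. Put
\[
\LL=\bigotimes_{\Lambda\in\Sigma}(\det\Lie H_\Lambda)^{-1}.
\]
As in Proposition \ref{prop:ample}, a connected quasi-compact open subscheme of
$\N_\red$ has a monomorphism to a product of Grassmannians indexed by $\Sigma$.
By Lemma \ref{lemma:det}, a positive power of $\LL$ is the pullback of an ample
bundle on this product. So Theorem \ref{theo:normal} applies. In particular, if
$\N$ is flat and normal, it is determined by $(\N_\eta,\LL^+)$.
\end{exam}

\begin{exam}
The Hodge line bundle is ample on the integral model of a PEL Shimura variety
whose level is neat and hyperspecial at a good prime $p$ (\cite{Lan}, Theorem
7.2.4.1). So Theorem \ref{theo:normal} applies to the $p$-adic completion of
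this model over $\Zb$. This answers Question 5.13 of \cite{Fargues} for maps
into the generic fibre of that completion, the locus of good reduction.
\end{exam}

\end{document}
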